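\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,tikz}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\let\le\leqslant
\let\ge\geqslant
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\sbi{\operatorname{sb}}

\begin{document}

\title{Petal diagrams of torus knots from zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The petal number $p(K)$ counts the fewest loops needed to draw a knot $K$
with one multi-crossing and no loop inside another.
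Kim, No and Yoo conjectured that the torus knot $T_{n,s}$, $2\le n<s$, satisfies
$p(T_{n,s})\le 2s-2\lfloor s/n\rfloor+1$.
Nie and, independently, Lee and Lee proved this by computations in braid groups,
and deduced that $p(T_{n,s})=2s-1$ for $s<2n$.

We give a short proof that uses neither braids nor grid diagrams.
The torus knot corresponds to a line segment in the plane.
Rounding the segment to a zigzag with slopes $\pm1$ is an isotopy of the knot,
and after it the knot projects to a rose with one petal for each step of the zigzag.

\medskip\noindent
{\em Keywords\/}: petal number, torus knot, lattice path\\
{\em MSC2020\/}: 57K10
\end{abstract}

\maketitle

\section{Introduction}

A point of a knot projection through which several strands pass,
any two of them transversally, is called a \emph{multi-crossing}~\cite{Ada13}.
Adams et al.~\cite{ACD+15} showed that each knot $K$ has a projection
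whose only multiple point is one multi-crossing, and in which no loop encloses another.
Such a projection is a \emph{petal diagram}.
It has as many loops as there are strands at the multi-crossing,
and the least possible number is the \emph{petal number} $p(K)$.

Number the strands at the multi-crossing from the lowest to the highest.
Listing these numbers in the counterclockwise order of the tangent lines
gives a \emph{petal permutation}, from which the knot can be recovered.

\subsection{Petal number of torus knots}
Throughout the paper, $n$ and $s$ are coprime, $2\le n<s$,
and $T_{n,s}$ is the corresponding torus knot.

The first upper bounds for $p(T_{n,s})$, valid when $s\equiv\pm1\bmod n$,
appear in~\cite[Theorem 4.15]{ACD+15}.
Under the same congruence, Kim, No and Yoo~\cite[Theorem 3]{KNY22} obtained
$$
p(T_{n,s})\le 2s-2\left\lfloor\frac sn\right\rfloor+1,
\leqno(\ast)
$$
and they conjectured $(\ast)$ for all $n$ and $s$.
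The value $p(T_{n,s})=2s-1$ was found for $s=n+1$ in~\cite{ACD+15},
for $s=n+2$ by Lee and Jin~\cite{LJ21},
and for $n\equiv1\bmod s-n$ in~\cite{KNY22}.

The conjecture has two proofs.
Nie~\cite{Nie23} starts from an $s$-braid.
He rewrites it through a chain of identities between permutation braids,
removes $\lfloor s/n\rfloor$ strands by Markov moves,
and folds two ``star diagrams'' into one petal diagram.
Lee and Lee~\cite{LL23} start from an $n$-braid.
They conjugate it to a cyclic braid times a product of commuting pure braids,
and absorb the factors by stabilizing a petal grid diagram.

\subsection{Our results}
We give a new proof of the following two theorems of~\cite{Nie23,LL23}.

\medskip\noindent
\textbf{Theorem A.} (Corollary~\ref{C:A})\ \
\emph{Every torus knot $T_{n,s}$ with $2\le n<s$ satisfies $(\ast)$.}

\medskip\noindent
\textbf{Theorem B.} (Corollary~\ref{C:B})\ \
\emph{If in addition $s<2n$, then $p(T_{n,s})=2s-1$.}

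\medskip
A plane path that avoids $\Z^2$ determines a knot,
and the segment from $(0,0)$ to $(s,n)$ gives $T_{n,s}$ (Section~\ref{S:paths}).
If the path is a zigzag through midpoints of the edges of the square grid,
then the knot is already in petal position,
because $\cos2\pi y=-\cos2\pi x$ along the path (Section~\ref{S:zig}).
Linear interpolation carries the segment to a zigzag
with $2s-2\lfloor s/n\rfloor+1$ steps (Section~\ref{S:torus}).
See Figure~\ref{F:zig}.

The proof of Theorem A is self-contained.
For the lower bound in Theorem B we quote Kim--No--Yoo and Kuiper,
as both earlier proofs do.

\begin{remark}
The idea of Section~\ref{S:paths} comes from the theory of $(1,1)$-knots.
Cho and McCullough~\cite{CM10} describe such knots, including torus knots,
by two arcs running monotonically across a family of tori,
and Fr\'{\i}as~\cite{Fri21} encodes them by paths in a multipunctured plane.
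Rounding a line to a lattice path is the classical construction of Christoffel words,
and similar rounding appears in the exponents and indices of the conjugacy formula in~\cite{LL23}.
Our contribution is the observation that zigzags give petal diagrams (Theorem~\ref{T:rose}),
and the resulting proof.
We do not claim that the diagrams are new; see Example~\ref{E:ex}.
\end{remark}

\subsection{Notations}
We write $S^3=\{(w,z)\in\C^2:|w|^2+|z|^2=1\}$ and identify $S^3\setminus\{(i,0)\}$
with $\R^3$ by the stereographic projection
$$
\sigma(w,z)=\frac{(\re w,\,-\re z,\,-\im z)}{1-\im w}.
$$
Diagrams are obtained by dropping the third coordinate, which is the \emph{height}.

\section{Plane paths}\label{S:paths}

For $x,y\in\R$ and $0\le\rho\le\pi/2$, put
$$
\Phi(x,y,\rho)=\bigl(e^{2\pi ix}\cos\rho,\ e^{2\pi iy}\sin\rho\bigr)\in S^3 .
$$
This point determines $\rho$, which we call its \emph{level}.
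For $0<\rho<\pi/2$ it also determines $(x,y)$ modulo $\Z^2$.
It does not depend on $y$ when $\rho=0$, nor on $x$ when $\rho=\pi/2$.
The torus knot $T_{n,s}$ is the curve $u\mapsto\Phi(su,nu,\pi/4)$, $u\in\R/\Z$.
Let
$$
C=\{\Phi(0,0,\rho):0\le\rho\le\pi/2\},
$$
a quarter of a great circle, with endpoints $(1,0)$ and $(0,1)$.

\begin{definition}[admissible path]\label{D:adm}
A piecewise linear path $c=(x,y):[0,\ell]\to\R^2$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $x(0)\in\Z$ and $x'(0)>0$;
\item[(ii)] $y(\ell)\in\Z$ and $y'(\ell)>0$;
\item[(iii)] $c(t)\notin\Z^2$ for $0<t<\ell$.
\end{itemize}
In this case $K(c)$ denotes the union of $C$ and the arc
$$
\gamma_c(t)=\Phi\bigl(x(t),y(t),\rho(t)\bigr),
\qquad \rho(t)=\frac{\pi t}{2\ell},\qquad 0\le t\le\ell .
$$
\end{definition}

\begin{lemma}\label{L:iso}
If $c$ is admissible, then $K(c)$ is a knot.
If $c_\lambda=(1-\lambda)c_0+\lambda c_1$ is admissible for all $0\le\lambda\le1$,
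then $K(c_0)$ and $K(c_1)$ are isotopic.
\end{lemma}

\begin{proof}
Each of $\gamma_c$ and $C$ has exactly one point at each level.
They have the same endpoints by (i) and (ii), and no other common point by (iii).
So $K(c)$ is a piecewise smooth simple closed curve.
It has no cusps: the level increases at a constant rate along $\gamma_c$,
and at the two ends the velocity of $\gamma_c$ has the non-real coordinate
$2\pi ix'(0)$ or $2\pi iy'(\ell)$, whereas $C$ is real.
The curves $K(c_\lambda)$ thus form a family of cusp-free simple closed curves
whose smooth pieces depend smoothly on $\lambda$.
Rounding the corners makes this a smooth isotopy.
\end{proof}

\begin{lemma}\label{L:line}
If $c$ runs along the segment from $(0,0)$ to $(s,n)$ with positive speed,
then $c$ is admissible and $K(c)$ is isotopic to $T_{n,s}$.
\end{lemma}

\begin{proof}
Since $\gcd(n,s)=1$, the segment has no lattice point in its interior, and
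$$
A=\{\Phi(su,nu,\rho):u\in\R/\Z,\ 0<\rho<\pi/2\}
$$
is an embedded open annulus with core $T_{n,s}$.
On both $\gamma_c$ and $C$, replace $\rho$ by $(1-\mu)\rho+\mu\pi/4$,
and let $\mu$ go from $0$ to $1/2$.
The two arcs continue to share their endpoints, because $c(0),c(\ell)\in\Z^2$,
so this is an isotopy as in Lemma~\ref{L:iso}.
The resulting simple closed curve lies in $A$ and winds once around it.
Hence it is isotopic to the core.
\end{proof}

\section{Zigzags}\label{S:zig}

\begin{definition}[zigzag]
Let $q\ge1$, and let $k_0,\ldots,k_q$ be integers with $k_j-k_{j-1}\in\{0,1\}$.
Their \emph{zigzag} is the path $Z(t)=(t,f(t))$, $0\le t\le q+\frac12$, where
$$
f(j)=k_j+\tfrac12,\qquad f(j+\tfrac12)=k_j+1\qquad(j=0,\ldots,q)
$$
and $f$ is linear between these points.
\end{definition}

The slope of $f$ is $1$ on $[j,j+\frac12]$.
On $[j-\frac12,j]$ it is
$\varepsilon_j=2(k_j-k_{j-1})-1=\pm1$.
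So $Z$ consists of $2q+1$ diagonal steps between midpoints of grid edges,
and it is admissible.
On each step $f(t)\equiv\frac12\pm t\bmod 1$, and therefore
\begin{equation}\label{E:cos}
\cos2\pi f(t)=-\cos2\pi t .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[gray!50] (0,0) grid (7,3);
\foreach \a in {0,...,7} \foreach \b in {0,...,3} \fill (\a,\b) circle (1.2pt);
\draw[dashed,thick] (0,0)--(7,3);
\draw[very thick] (0,.5)--(.5,1)--(1,.5)--(1.5,1)--(2,.5)--(2.5,1)--(3,1.5)
  --(3.5,2)--(4,1.5)--(4.5,2)--(5,2.5)--(5.5,3);
\node[below] at (0,0) {$0$};
\node[below] at (5,0) {$q$};
\node[below] at (7,0) {$s$};
\node[left] at (0,3) {$n$};
\begin{scope}[shift={(10,1.5)},scale=1.8]
\draw[domain=0:90,samples=500,variable=\r]
  plot ({cos(22*\r)*cos(\r)},{cos(22*\r)*sin(\r)});
\draw (1,0) arc (0:-90:1);
\node at (.85,-.85) {$C$};
\end{scope}
\end{tikzpicture}
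\caption{The segment and the zigzag for $T_{3,7}$, and the resulting
diagram with $11$ loops (rescaled radially).}
\label{F:zig}
\end{figure}

\begin{theorem}\label{T:rose}
For a zigzag $Z$ with $2q+1$ steps, the diagram of $K(Z)$ is a petal diagram with $2q+1$ loops.
\end{theorem}

\begin{proof}
The only point of $K(Z)$ at level $0$ is $(1,0)$, so $K(Z)$ misses the pole of $\sigma$.
By~\eqref{E:cos}, the point $\gamma_Z(t)$ projects to
$$
R(t)\bigl(\cos\rho(t),\sin\rho(t)\bigr),\qquad\text{where}\quad
R(t)=\frac{\cos2\pi t}{1-\cos\rho(t)\,\sin2\pi t}.
$$
This is a polar curve whose angle $\rho(t)$ increases strictly from $0$ to $\pi/2$.
It runs from $(1,0)$ to $(0,-1)$ within the first and third quadrants.
The arc $C$ projects bijectively to the quarter of the unit circle in the fourth quadrant.

Consequently, on each line through the origin, at most one point of $K(Z)$
projects to a point other than the origin.
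So the origin is the only multiple point.
Also, no loop encloses another, since a ray from the origin through a point of the inner loop
would go on to meet the outer one.

The zeros of $R$ are the $2q+1$ numbers $t=\frac14,\frac34,\ldots,q+\frac14$, and they are simple.
Thus $2q+1$ strands pass through the origin.
Their tangent lines have the distinct angles $\rho(t)$, so they form a multi-crossing.
\end{proof}

\section{Petal numbers of torus knots}\label{S:torus}

From now on, let
$$
q=s-\left\lfloor\frac sn\right\rfloor,\qquad
k_j=\left\lfloor\frac{nj}s\right\rfloor\quad(0\le j\le q).
$$
Then $0<q<s$, and $k_j-k_{j-1}\in\{0,1\}$ because $n<s$.
By coprimality,
\begin{equation}\label{E:k}
k_j<\frac{nj}s<k_j+1\qquad(1\le j\le q).
\end{equation}
Moreover $k_q=n-1$, since $nq/s=n-(n/s)\lfloor s/n\rfloor$ and $0<(n/s)\lfloor s/n\rfloor<1$.
Hence the zigzag $Z$ of $k_0,\ldots,k_q$ ends at $(q+\frac12,n)$.

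\begin{theorem}\label{T:main}
The knots $K(Z)$ and $T_{n,s}$ are isotopic.
\end{theorem}

\begin{proof}
Put $\ell=q+\frac12$.
Let $c(t)=(t,nt/s)$ for $0\le t\le q$, and let $c$ continue linearly to $c(\ell)=(s,n)$.
By Lemmas~\ref{L:iso} and~\ref{L:line}, it is enough to check that
$(x,y)=(1-\lambda)c+\lambda Z$ is admissible for $0\le\lambda\le1$.

We have $x(0)=0$, $x'(0)=1$, $y(\ell)=n$ and $y'(\ell)>0$, which gives (i) and (ii).
For (iii), suppose first that $0<t\le q$, so that $x(t)=t$.
If $t$ is an integer $j$, then $y(t)$ lies between $nj/s$ and $k_j+\frac12$,
so $k_j<y(t)<k_j+1$ by~\eqref{E:k}.
If instead $q<t<\ell$, then both $c(t)$ and $Z(t)$ lie in the strip $\R\times(n-1,n)$,
so $n-1<y(t)<n$.
In no case is $(x(t),y(t))$ a lattice point.
\end{proof}

Theorems~\ref{T:rose} and~\ref{T:main} together give the upper bound.

\begin{corollary}[Theorem A]\label{C:A}
$p(T_{n,s})\le 2q+1=2s-2\lfloor s/n\rfloor+1$.
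\end{corollary}

The known lower bound comes from the superbridge index $\sbi(K)$.
This is the minimum, over all representatives of $K$ in $\R^3$, of the largest number
of local maxima of a nonzero linear function on the representative.

\begin{proposition}\label{P:sb}
The following hold.
\begin{itemize}
\item[(i)] {\rm\cite[Theorem 2]{KNY22}}\ \ Every nontrivial knot $K$ has $2\sbi(K)\le p(K)+1$.
\item[(ii)] {\rm\cite[Theorem B]{Kui87}}\ \ For coprime $2\le n<s$, one has $\sbi(T_{n,s})=\min\{2n,s\}$.
\end{itemize}
\end{proposition}

\begin{corollary}[Theorem B]\label{C:B}
If $s<2n$, then $p(T_{n,s})=2s-1$.
\end{corollary}

\begin{proof}
Here $\lfloor s/n\rfloor=1$ and $\min\{2n,s\}=s$.
So Corollary~\ref{C:A} and Proposition~\ref{P:sb} bound $p(T_{n,s})$
by $2s-1$ from above and from below.
\end{proof}

This completes the proofs of both theorems.
The construction also gives a closed formula for the petal permutation.

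\begin{proposition}\label{P:perm}
The knot $T_{n,s}$ has the petal permutation
$$
(2q+1,\,b_1,\,2q,\,b_2,\,\ldots,\,q+2,\,b_q,\,q+1),
\qquad
b_j=\begin{cases}
n-k_j&\text{if }k_j>k_{j-1},\\
n-1+j-k_j&\text{if }k_j=k_{j-1}.
\end{cases}
$$
\end{proposition}

\begin{proof}
In the diagram of $K(Z)$, the counterclockwise order of the strands is the order of increasing $t$.
The height of $\gamma_Z(t)$ is
$$
\frac{-\sin\rho(t)\,\sin2\pi f(t)}{1-\cos\rho(t)\,\sin2\pi t}
=\begin{cases}
\cot(\rho(t)/2)&\text{at }t=j+\frac14\quad(0\le j\le q),\\
-\varepsilon_j\tan(\rho(t)/2)&\text{at }t=j-\frac14\quad(1\le j\le q).
\end{cases}
$$
The cotangents exceed $1$ and decrease with $j$, so they receive the labels $2q+1,\ldots,q+1$.
The other heights lie in $(-1,1)$.
Those with $\varepsilon_j=1$ are negative and decreasing, and there are $k_q=n-1$ of them.
Those with $\varepsilon_j=-1$ are positive and increasing.
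Among $\varepsilon_1,\ldots,\varepsilon_j$, exactly $k_j$ equal $1$, and the formula for $b_j$ follows.
\end{proof}

\begin{example}\label{E:ex}
For the knot $T_{3,7}$ of Figure~\ref{F:zig}, we have $q=5$ and $(k_0,\ldots,k_5)=(0,0,0,1,1,2)$.
The petal permutation is $(11,3,10,4,9,2,8,5,7,1,6)$.
For $n=5$ and $s=7,8,9$, Proposition~\ref{P:perm} gives
\begin{align*}
T_{5,7}&:\ (13,5,12,4,11,3,10,6,9,2,8,1,7),\\
T_{5,8}&:\ (15,5,14,4,13,6,12,3,11,2,10,7,9,1,8),\\
T_{5,9}&:\ (17,5,16,4,15,6,14,3,13,7,12,2,11,8,10,1,9).
\end{align*}
These three have minimal length by Corollary~\ref{C:B}.
Adding $q+1$ to every entry, modulo $2q+1$, turns them into the permutations
that Lee and Lee compute in the final example of~\cite{LL23}.
\end{example}

\end{document}
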